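\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sl}{\mathit{Sl}}
\newcommand{\Sq}{\mathit{Sq}}
\newcommand{\HSP}{\mathsf{HSP}}

\begin{document}
\title{The finite basis problem for Maltsev products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maltsev product $\V\circ\W$ of a variety $\V$ and an idempotent variety $\W$ consists of the algebras having a congruence with quotient in $\W$ and all blocks in $\V$. It is a quasivariety, and the variety it generates has a known, infinite, equational base. We determine when finitely many axioms suffice, in any finite plural similarity type. Unless it coincides with one of its factors, $\V\circ\W$ is finitely axiomatizable if and only if $\V$ and $\W$ are finitely based and $\V\cap\W$ is trivial. When $\V$ is also idempotent, we show that such a product generates a finitely based variety if and only if the factors are finitely based and there are binary terms $p$ and $q$ that are equal in $\W$ and are the two projections in $\V$. In particular, the semilattice sums of algebras from a finitely based, strongly irregular variety form a finitely based variety, for which we give an explicit base.
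\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the oldest ways to analyze an algebra is to find a congruence whose quotient and whose blocks are both well understood. A metabelian group is an extension of one abelian group by another, a band is a semilattice of rectangular bands, and a Clifford semigroup is a semilattice of groups. Maltsev \cite{Maltsev} turned this pattern into an operation on classes of algebras, now called the Maltsev product. A natural question about any such operation is whether finite axiomatizations of the factors yield a finite axiomatization of the result. For products formed inside the variety of groups the question has a long history \cite{Neumann}, and Bryant \cite{Bryant} and Kleiman \cite{Kleiman} showed that the answer can be negative.

Here we consider the unrestricted product $\V\circ\W$, formed inside the class of all algebras of a given type, with $\W$ idempotent so that congruence blocks are subalgebras. Freese and McKenzie \cite{FreeseMcKenzie} studied the Maltsev conditions inherited by products of idempotent varieties. The case that has received the most attention is the one in which $\W$ is the variety $\Sl$ of semilattices. The members of $\V\circ\Sl$ are called semilattice sums of $\V$-algebras.

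Suppose that $\V$ is strongly irregular, that is, it satisfies $x\vee y\approx x$ for some term $x\vee y$ involving both variables. P{\l}onka \cite{Plonka67,Plonka69} described a variety of particularly well-behaved semilattice sums, which is finitely based whenever $\V$ is. Bergman and Failing \cite{BergmanFailing} observed that a subset of P{\l}onka's identities already forces a decomposition over a semilattice. Bergman, Penza and Romanowska \cite{BPR} then proved that the class of \emph{all} semilattice sums of $\V$-algebras is a variety. Penza and Romanowska \cite{PR} extended this theorem to many other pairs $\V,\W$. The equational bases obtained in these last two papers are infinite, even when both factors are finitely based, because every term of a certain kind has to be substituted into the identities of $\V$. This leaves the question of when a finite base exists. Our goal is to answer it.

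The answer depends on the intersection of the factors. Leaving aside the cases in which the product equals one of its factors, we prove that $\V\circ\W$ is finitely axiomatizable precisely when $\V$ and $\W$ are finitely based and have no nontrivial member in common (Theorem~\ref{thm:main}). The variety generated by the product behaves differently. For idempotent $\V$, it is finitely based precisely when the factors are finitely based and are separated by a pair of binary terms (Theorem~\ref{thm:variety}). It follows that the variety of Bergman, Penza and Romanowska is finitely based whenever $\V$ is. Most of the work lies in the negative halves of the two theorems. We obtain both from one construction, in which a large direct power is perturbed one coordinate at a time.

Section~\ref{sec:prelim} reviews the facts about Maltsev products that we need. In Section~\ref{sec:twisted} we discuss twisted products, our principal tool, and determine when a product equals one of its factors. Section~\ref{sec:main} contains the construction and the main theorem, and Section~\ref{sec:variety} treats the generated variety. We conclude in Section~\ref{sec:sums} with an explicit base for semilattice sums and with examples.

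\section{Preliminaries}\label{sec:prelim}

For background in universal algebra, including ultraproducts and the compactness theorem, see \cite{BurrisSanka}. Throughout the paper we fix a finite similarity type which is \emph{plural}: there are no nullary symbols, and there is a symbol $f$ of arity $n\geq 2$. We reserve the letters $f$ and $n$ for this purpose. The letter $\V$ always denotes a variety of this type, and $\W$ an idempotent variety of this type.

Terms are built from the variables $X=\{x_1,x_2,\dots\}$. The \emph{size} $|t|$ of a term $t$ is the number of occurrences of operation symbols in it. The size of an identity $s\approx t$ is $|s|+|t|$. Two terms are \emph{$\W$-equivalent} if $\W$ satisfies the identity between them. An identity is \emph{unary} if only one variable occurs in it. A class is \emph{finitely axiomatizable} if it is the class of models of a first-order sentence. By compactness, a variety is finitely axiomatizable if and only if it is finitely based.

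\begin{defn}
The \emph{Maltsev product} $\V\circ\W$ is the class of all algebras $\alg A$ having a congruence $\theta$ such that $\alg A/\theta\in\W$ and every $\theta$-block belongs to $\V$. The product is \emph{proper} if it is equal to neither $\V$ nor $\W$.
\end{defn}

Since $\W$ is idempotent, the blocks in this definition are subalgebras. The two trivial congruences show that $\V\circ\W$ contains both $\V$ and $\W$.

\begin{thm}[Maltsev \cite{Maltsev}]
The class $\V\circ\W$ is a quasivariety.
\end{thm}

In particular the product contains its free algebra on $X$, which we denote by $\alg F$. We use terms as names for elements of $\alg F$.

For an arbitrary algebra $\alg A$, put
\[
\tau_{\alg A}=\bigl\{\bigl(p^{\alg A}(\bar a),q^{\alg A}(\bar a)\bigr)\mid \W\models p\approx q,\ \bar a\text{ a tuple from }A\bigr\}.
\]
This relation is reflexive and symmetric. It is also compatible with the operations, as one sees by writing several identities of $\W$ in disjoint sets of variables. Its transitive closure $\sigma_{\alg A}$ is therefore a congruence, and is the least one with quotient in $\W$. It is called the \emph{replica congruence}. Thus $\alg A\in\V\circ\W$ if and only if every $\sigma_{\alg A}$-block lies in $\V$.

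Since $\alg F$ maps onto the free $\W$-algebra on $X$, two terms are $\sigma_{\alg F}$-related exactly when they are $\W$-equivalent. If $\W$ is nontrivial, then terms with no variable in common are never $\W$-equivalent, since idempotence would then give $x\approx y$.

\begin{defn}
A \emph{prolonged identity} is an identity
\[
s(r_1,\dots,r_m)\approx t(r_1,\dots,r_m)
\]
in which $\V\models s(x_1,\dots,x_m)\approx t(x_1,\dots,x_m)$ and the terms $r_1,\dots,r_m$ are pairwise $\W$-equivalent.
\end{defn}

The following is the infinite base mentioned in the introduction. We include the short proof.

\begin{thm}[\cite{BPR,PR}]\label{thm:prolong}
The prolonged identities form a base for the variety $\HSP(\V\circ\W)$.
\end{thm}
\begin{proof}
The values of $\W$-equivalent terms lie in a single block of the replica congruence, so the prolonged identities hold in $\V\circ\W$. In particular the variety that they define contains $\W$, and its free algebra on $X$ maps onto the free $\W$-algebra on $X$. The elements of a block of the kernel are represented by $\W$-equivalent terms, so every such block lies in $\V$. This free algebra therefore belongs to $\V\circ\W$.
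\end{proof}

\section{Twisted products}\label{sec:twisted}

When the arguments of an operation come from different blocks, the definition of $\V\circ\W$ prescribes the block containing the result, and nothing more. In this section we make use of that freedom.

\begin{defn}
A \emph{twisted product} of algebras $\alg A$ and $\alg G$ is an algebra with universe $A\times G$ for which the projection to $\alg A$ is a homomorphism. It is \emph{untwisted} over a tuple $\bar a\in A^k$ if
\[
g\bigl((a_1,c_1),\dots,(a_k,c_k)\bigr)=\bigl(g^{\alg A}(\bar a),g^{\alg G}(\bar c)\bigr)
\]
for every $k$-ary symbol $g$ and every $\bar c\in G^k$. A tuple $\bar a$ is \emph{mixed} if its entries do not all lie in the same $\sigma_{\alg A}$-block.
\end{defn}

\begin{lem}\label{lem:twist}
Let $\alg A\in\V\circ\W$ and $\alg G\in\V$. A twisted product of $\alg A$ and $\alg G$ that is twisted only over mixed tuples belongs to $\V\circ\W$.
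\end{lem}
\begin{proof}
The twisted product maps onto $\alg A/\sigma_{\alg A}$. Each block of the kernel is the direct product of a $\sigma_{\alg A}$-block with $\alg G$.
\end{proof}

\begin{lem}\label{lem:injective}
Suppose that $\V$ is nontrivial. Let $g$ and $h$ be operation symbols, and let $\bar a$ and $\bar b$ be mixed tuples from $\alg F$ of the appropriate lengths. Then $g(\bar a)\notin X$, and $g(\bar a)=h(\bar b)$ only if $g=h$ and $\bar a=\bar b$.
\end{lem}
\begin{proof}
Choose $\alg G\in\V$ with distinct elements $0$ and $1$. Form a twisted product of $\alg F$ and $\alg G$, twisted only over mixed tuples, as follows. The second component of the result is $1$ when $g$ is applied over $\bar a$, and is $0$ for every other combination of a symbol and a mixed tuple. By Lemma~\ref{lem:twist}, the map $x\mapsto(x,0)$ extends from $X$ to a homomorphism on $\alg F$. Its first component is the identity map. Its second component therefore takes the value $1$ at $g(\bar a)$. It takes the value $0$ on $X$, and at $h(\bar b)$ whenever $(h,\bar b)\neq(g,\bar a)$.
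\end{proof}

\begin{lem}\label{lem:many}
If $\V\circ\W$ is proper, then for every $m$ there are $m$ pairwise $\W$-equivalent terms which are distinct as elements of $\alg F$.
\end{lem}
\begin{proof}
Both factors are nontrivial, since otherwise the product would equal the other factor. As $\V\circ\W\neq\W$, some identity of $\W$ fails in $\alg F$. This gives two terms as required.

Suppose that we have $m\geq2$ such terms $p_1,\dots,p_m$. A permutation of $X$ carries them to terms $p'_1,\dots,p'_m$ in an entirely new set of variables, and these are again $\W$-equivalent and distinct in $\alg F$. Each tuple $(p_i,p'_j,\dots,p'_j)$ is mixed. The $m^2$ terms $f(p_i,p'_j,\dots,p'_j)$ are $\W$-equivalent, and are distinct in $\alg F$ by Lemma~\ref{lem:injective}. Iterating, we obtain arbitrarily many terms.
\end{proof}

The next lemma shows that a limited amount of twisting is enough to leave any variety that is not defined by unary identities.

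\begin{defn}
A tuple from an algebra $\alg U$ is \emph{loose} if some two of its entries are not $\tau_{\alg U}$-related. A sequence $u_1,u_2,\dots$ in $\alg U$ is \emph{separated} if $(u_i,u_j)\notin\tau_{\alg U}$ whenever $i\neq j$.
\end{defn}

\begin{lem}\label{lem:escape}
Suppose that $\V$ is not defined by unary identities. Let $\alg U$ be an idempotent member of $\V$ with a separated sequence $u_1,u_2,\dots$. Then there are an algebra $\alg G\in\V$, elements $c_1,c_2,\ldots\in G$, a twisted product $\alg D$ of $\alg U$ and $\alg G$ that is twisted only over loose tuples, and an identity of $\V$ that fails in $\alg D$ under the assignment $x_i\mapsto(u_i,c_i)$.
\end{lem}
\begin{proof}
Let $\alg H$ be the free $\V$-algebra on $X$. Let $Y$ consist of $X$ together with a new variable $[g,\bar a]$ for each operation symbol $g$, say $k$-ary, and each $\bar a\in H^k$. Let $\alg K$ be the free $\V$-algebra on $Y$. Put $\alg G=\alg H\times\alg K$ and $c_i=(x_i,x_i)$. We define $\alg D$ on $U\times H\times K$ by applying each symbol $g$ componentwise, with one exception. If the $U$-components of the arguments form a loose tuple, then the $K$-component of the result is $[g,\bar a]$, where $\bar a$ is the tuple of $H$-components.

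For a term $t$, write $t^{\alg U}$ for its value under $x_i\mapsto u_i$ and $t^{\alg H}$ for the element of $\alg H$ that it represents. Call a term $g(t_1,\dots,t_k)$ \emph{loose} if $(t_1^{\alg U},\dots,t_k^{\alg U})$ is a loose tuple. Let $t^\flat$ be the term over $Y$ obtained from $t$ by replacing each maximal occurrence of a loose subterm $g(t_1,\dots,t_k)$ with the variable $[g,(t_1^{\alg H},\dots,t_k^{\alg H})]$. By induction on $t$, the value of $t$ in $\alg D$ under $x_i\mapsto(u_i,c_i)$ is
\begin{equation}\label{eq:flat}
\bigl(t^{\alg U},\,t^{\alg H},\,(t^\flat)^{\alg K}\bigr).
\end{equation}

Assume that every identity of $\V$ holds under this assignment, and let $\Sigma$ be the set of unary identities of $\V$. We shall show, by induction on size, that every identity $s\approx t$ of $\V$ follows from $\Sigma$. This contradicts the hypothesis on $\V$.

Suppose first that neither $s$ nor $t$ has a loose subterm. Since $\alg U$ is idempotent, a term containing only the variable $x_i$ has value $u_i$. Since the sequence is separated, a basic operation applied to one-variable terms produces a loose term unless all of them contain the same variable. Working upward from the variables, we find that $s$ contains a single variable $x_i$ and $t$ a single variable $x_j$. Then $u_i=s^{\alg U}=t^{\alg U}=u_j$, so $i=j$ and the identity belongs to $\Sigma$.

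Now suppose that there is a loose subterm. By \eqref{eq:flat} and the freeness of $\alg K$, the identity $s^\flat\approx t^\flat$ holds in $\V$. It is smaller than $s\approx t$, so by induction (after renaming its variables) it follows from $\Sigma$. For each variable $y\in Y\setminus X$ occurring in it, choose one of the subterms $e_y=g(t_1,\dots,t_k)$ that were replaced by $y$. Any other occurrence replaced by $y$ has the form $g(t'_1,\dots,t'_k)$, where $\V\models t_j\approx t'_j$ for all $j$. The two occurrences do not overlap, so these $k$ identities are smaller than $s\approx t$ and follow from $\Sigma$. Hence substituting $e_y$ for each $y$ turns $s^\flat$ and $t^\flat$ into terms which are equal, modulo $\Sigma$, to $s$ and $t$ respectively. Therefore $s\approx t$ follows from $\Sigma$.
\end{proof}

We can now list the products that are not proper. Each of them is, of course, finitely axiomatizable exactly when the factor with which it coincides is finitely based.

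\begin{thm}\label{thm:improper}\leavevmode
\begin{enumerate}[ \normalfont(1)]
\item $\V\circ\W=\V$ if and only if $\W$ is trivial or $\V$ is defined by unary identities.
\item $\V\circ\W=\W$ if and only if $\V$ is trivial, or $\V$ is idempotent and $\W$ is the variety of all idempotent algebras.
\end{enumerate}
\end{thm}
\begin{proof}
Every element of a member of $\V\circ\W$ lies in a subalgebra belonging to $\V$. Thus the product satisfies all unary identities of $\V$. The sufficiency of the conditions in both parts follows.

Suppose that $\V\circ\W=\V$ and that $\W$ is nontrivial. Then $\W\subseteq\V$. Let $\alg U$ be the free $\W$-algebra on $X$. Both $\tau_{\alg U}$ and $\sigma_{\alg U}$ are the equality relation, so the free generators are separated and the loose tuples are the mixed ones. If $\V$ were not defined by unary identities, Lemmas~\ref{lem:escape} and~\ref{lem:twist} would produce a member of $\V\circ\W$ outside $\V$. This proves (1).

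Suppose that $\V\circ\W=\W$ and that $\V$ is nontrivial. Then $\V\subseteq\W$, so $\V$ is idempotent. We show by induction on size that every identity $s\approx t$ of $\W$ follows from idempotence. If $s=g(s_1,\dots,s_k)$ and the $s_j$ are all $\W$-equivalent, then $s_1\approx t$ and $s_1\approx s_j$ (for $j>1$) are smaller identities of $\W$. Together with idempotence they imply $s\approx t$. The same applies with $s$ and $t$ interchanged. In the remaining case each side is either a variable or a basic operation applied to a mixed tuple. By Lemma~\ref{lem:injective}, the two sides are then the same variable, or they have the same leading symbol and $\W$-equivalent arguments, to which the induction hypothesis applies.
\end{proof}

\section{Main result}\label{sec:main}

The algebras in the following lemma are responsible for all of our negative results. Each of them violates a prolonged identity, but the violation occurs at elements which differ in all $N$ coordinates of a direct power. Our perturbations affect only one coordinate per operation, so small identities cannot detect it.

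\begin{lem}\label{lem:construction}
Suppose that $\V\circ\W$ is proper and that $\V$ has an idempotent member $\alg U$ with a separated sequence. Then there are algebras $\alg A_1,\alg A_2,\dots$ such that:
\begin{enumerate}[ \normalfont(1)]
\item no $\alg A_N$ belongs to $\HSP(\V\circ\W)$;
\item $\alg A_N$ satisfies every prolonged identity of size at most $N$;
\item if $\alg U\in\W$, then every nonprincipal ultraproduct of the $\alg A_N$ belongs to $\V\circ\W$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u_1,u_2,\dots$ be the separated sequence. By Theorem~\ref{thm:improper}, $\V$ is not defined by unary identities. Let $\alg G$, $\alg D$ and the $c_i$ be given by Lemma~\ref{lem:escape}, and let $s(x_1,\dots,x_m)\approx t(x_1,\dots,x_m)$ be the identity of $\V$ that fails in $\alg D$. By Lemma~\ref{lem:many}, choose $\W$-equivalent terms $p_1,\dots,p_m$ that are distinct in $\alg F$. Fix $N\geq1$.

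\emph{Some large terms.} Consider the complete $n$-ary tree whose leaves have height $0$ and whose root $o$ has height $N$. For each leaf $v$, let $r_{1,v},\dots,r_{m,v}$ be the images of $p_1,\dots,p_m$ under a permutation of $X$, chosen so that different leaves use disjoint sets of variables. For an internal node $v$ with children $v_1,\dots,v_n$, and for $1\leq i\leq m$, put
\[
r_{i,v}=f(r_{i,v_1},\dots,r_{i,v_n}),\qquad
\bar a(i,v)=(r_{i,v_1},\dots,r_{i,v_n})\in F^n .
\]
The entries of $\bar a(i,v)$ have pairwise disjoint sets of variables, so this tuple is mixed. By induction on height and Lemma~\ref{lem:injective}, the terms $r_{1,v},\dots,r_{m,v}$ are $\W$-equivalent and distinct in $\alg F$, for every node $v$.

We claim that $\bar a(i,v)$ determines both $v$ and $i$. Let $v\neq v'$ be internal nodes, with the height of $v'$ at most that of $v$. At most one child of $v$ has $v'$ in its subtree, and for any other child $v_j$ the subtrees at $v_j$ and $v'$ are disjoint. The $j$th entries of $\bar a(i,v)$ and $\bar a(i',v')$ then have no variable in common, so they differ in $\alg F$. If instead $v=v'$ and $i\neq i'$, then the first entries differ.

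\emph{The algebra $\alg A_N$.} Let $\alg P_N=\alg F\times\alg U^N\times\alg G$. The algebra $\alg A_N$ has the same universe. To apply a $k$-ary symbol $g$ to the arguments $(a_j,w_j,d_j)$, $1\leq j\leq k$, compute the result in $\alg P_N$ and then make the following alterations.
\begin{enumerate}[ (A)]
\item If $g=f$ and $(a_1,\dots,a_n)=\bar a(i,v)$, where $v$ has height $\ell$, replace the $\ell$th coordinate of the $U^N$-component with $u_i$. If moreover $v=o$, replace the $G$-component with $c_i$.
\item If (A) does not apply, if each $w_j$ is a constant sequence $(b_j,\dots,b_j)$, and if $(b_1,\dots,b_k)$ is loose, replace the $G$-component with the $G$-component of $g^{\alg D}\bigl((b_1,d_1),\dots,(b_k,d_k)\bigr)$.
\end{enumerate}
The claim above makes (A) unambiguous. The projection $\alg A_N\to\alg F$ is a homomorphism.

Fix an assignment of the variables in $A_N$. For a term $e$, let $Z(e)$ be the set of coordinates at which the $U^N$-components of its values in $\alg A_N$ and in $\alg P_N$ differ. The set $Z(g(e_1,\dots,e_k))$ has at most one element outside $Z(e_1)\cup\dots\cup Z(e_k)$. Consequently
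\begin{equation}\label{eq:errors}
|Z(e)|\leq|e|.
\end{equation}

\emph{Proof of \textup{(1)}.} Assign to each variable $x$ an element of $A_N$ with $F$-component $x$, and evaluate $r_{i,o}$. At every node of height $\ell\geq1$, rule (A) sets the $\ell$th coordinate to $u_i$. At higher nodes that coordinate is not altered, and it remains $u_i$ because $\alg U$ is idempotent. The value of $r_{i,o}$ is therefore
\[
z_i=\bigl(r_{i,o},\,(u_i,\dots,u_i),\,c_i\bigr).
\]
Now evaluate $s$ and $t$ at $z_1,\dots,z_m$. All $F$-components that arise lie in one $\sigma_{\alg F}$-block, so (A) never applies. All $U^N$-components that arise are thus constant sequences. By (B), and because $\alg D$ is twisted only over loose tuples, the last two components are computed exactly as in $\alg D$. Hence $s(z_1,\dots,z_m)\neq t(z_1,\dots,z_m)$, and $\alg A_N$ fails the prolonged identity
\[
s(r_{1,o},\dots,r_{m,o})\approx t(r_{1,o},\dots,r_{m,o}).
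\]

\emph{Proof of \textup{(2)}.} Let $s'(r_1,\dots,r_l)\approx t'(r_1,\dots,r_l)$ be a prolonged identity of size at most $N$, and fix an assignment in $A_N$. Consider a subterm $g(e_1,\dots,e_k)$ of either side whose leading symbol comes from $s'$ or $t'$. Since $\W$ is idempotent, each $e_j$ is $\W$-equivalent to $r_1$. The $F$-components of the values of the $e_j$ are therefore $\sigma_{\alg F}$-related, and (A) does not apply. By \eqref{eq:errors}, there is a coordinate outside $Z(e_1)\cup\dots\cup Z(e_k)$. In that coordinate the entries are the values of $\W$-equivalent terms under a single assignment in $\alg U$, so they are pairwise $\tau_{\alg U}$-related. Thus (B) does not apply either.

It follows that the two sides may be computed by first evaluating $r_1,\dots,r_l$ in $\alg A_N$, and then applying $s'$ and $t'$ in $\alg P_N$. The values of the $r_j$ lie in a subalgebra $\alg C\times\alg U^N\times\alg G$ of $\alg P_N$, where $\alg C$ is a $\sigma_{\alg F}$-block. This subalgebra belongs to $\V$, so the two sides are equal.

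\emph{Proof of \textup{(3)}.} For $a,b\in A_N$, let $\Delta(a,b)=\infty$ if the $F$-components are not $\sigma_{\alg F}$-related. Otherwise let $\Delta(a,b)$ be the number of coordinates at which the $U^N$-components differ. This function is symmetric and satisfies the triangle inequality. In $\alg A_N$ we have
\[
\Delta\bigl(g(a_1,\dots,a_k),g(b_1,\dots,b_k)\bigr)\leq 2+\sum_{j}\Delta(a_j,b_j)
\]
for every symbol $g$. Since $\alg U\in\W$, \eqref{eq:errors} also gives
\[
\Delta\bigl(p(\bar a),q(\bar a)\bigr)\leq|p|+|q|\quad\text{whenever }\W\models p\approx q.
\]

Let $\alg A^*$ and $\alg P^*$ be the ultraproducts of the $\alg A_N$ and of the $\alg P_N$ over the same nonprincipal ultrafilter. They have the same universe. Declare $[a_N]\mathrel\theta[b_N]$ if there is an integer $M$ such that $\Delta(a_N,b_N)\leq M$ for almost all $N$. By the two inequalities, $\theta$ is a congruence of $\alg A^*$ and $\alg A^*/\theta\in\W$.

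Finitely many elements of a $\theta$-block have representatives at pairwise distance less than $N$, for almost all $N$. Neither (A) nor (B) applies to such arguments. So the operations of $\alg A^*$ and $\alg P^*$ agree on each $\theta$-block. Finally, let $\alg C_N$ be the $\sigma_{\alg F}$-block containing the $F$-component of $a_N$. The $\theta$-block of $[a_N]$ is then a subalgebra of the ultraproduct of the algebras $\alg C_N\times\alg U^N\times\alg G$, and hence lies in $\V$. Thus $\alg A^*\in\V\circ\W$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\V$ be a variety and $\W$ an idempotent variety such that $\V\circ\W$ is proper. The following are equivalent.
\begin{enumerate}[ \normalfont(a)]
\item $\V\circ\W$ is finitely axiomatizable.
\item $\V\circ\W$ is defined by finitely many quasi-identities.
\item $\V$ and $\W$ are finitely based, and $\V\cap\W$ is trivial.
\end{enumerate}
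Moreover, if $\V\cap\W$ is nontrivial, then no class lying between $\V\circ\W$ and $\HSP(\V\circ\W)$ is finitely axiomatizable.
\end{thm}
\begin{proof}
Suppose that $\V\cap\W$ is nontrivial, and let $\alg U$ be its free algebra on $X$. Then $\alg U$ is idempotent and $\tau_{\alg U}$ is the equality relation, so the free generators are separated. Let $\mathcal K$ be a class between $\V\circ\W$ and $\HSP(\V\circ\W)$. By Lemma~\ref{lem:construction}, some ultraproduct of algebras outside $\mathcal K$ belongs to $\mathcal K$. By {\L}o\'s's theorem, $\mathcal K$ is not the class of models of a sentence. This proves the last assertion, and shows that all three conditions fail in this case.

Suppose from now on that $\V\cap\W$ is trivial. Let $\alg B$ be the free $\V$-algebra on $\{x,y\}$. The quotient $\alg B/\sigma_{\alg B}$ lies in $\V\cap\W$, so $x$ and $y$ are joined by a chain of $\tau_{\alg B}$-related pairs. In other words, there are binary terms $p_1,q_1,\dots,p_k,q_k$ such that $\W\models p_i\approx q_i$ for each $i$, while $\V$ satisfies
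\begin{equation}\label{eq:chain}
x\approx p_1(x,y),\qquad q_i(x,y)\approx p_{i+1}(x,y)\quad(1\leq i<k),\qquad q_k(x,y)\approx y.
\end{equation}
Let $\delta(x,y)$ be the conjunction of the equations \eqref{eq:chain}. In any algebra $\alg A$, $\delta(a,b)$ implies $a\mathrel{\sigma_{\alg A}}b$. On the other hand, $\delta(a,b)$ holds whenever $a$ and $b$ lie in a subalgebra belonging to $\V$. Therefore $\delta$ defines $\sigma_{\alg A}$ in every $\alg A\in\V\circ\W$.

Assume (c), and fix finite bases for $\V$ and $\W$. Consider the following requirements.
\begin{enumerate}[ (i)]
\item The relation defined by $\delta$ is an equivalence relation, and is compatible with each basic operation.
\item $\delta(p(\bar x),q(\bar x))$ holds for each identity $p\approx q$ in the base of $\W$.
\item $\bigwedge_{i\leq m}\delta(x_1,x_i)$ implies $s=t$, for each identity $s(x_1,\dots,x_m)\approx t(x_1,\dots,x_m)$ in the base of $\V$.
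\end{enumerate}
Since $\delta$ is a conjunction of equations and the type is finite, these amount to finitely many quasi-identities. They hold in $\V\circ\W$, where $\delta$ defines the replica congruence. Conversely, they state that $\delta$ defines a congruence with quotient in $\W$ and blocks in $\V$. This proves (b), which clearly implies (a).

Finally assume (a). A member of $\V\circ\W$ lies in $\V$ if and only if it satisfies $\forall x\forall y\,\delta(x,y)$. It lies in $\W$ if and only if it satisfies $\forall x\forall y\,(\delta(x,y)\rightarrow x=y)$. So both varieties are finitely axiomatizable, and (c) follows.
\end{proof}

\section{The generated variety}\label{sec:variety}

A finitely axiomatizable Maltsev product need not generate a finitely based variety. What matters here is whether the chain \eqref{eq:chain} can be taken to have a single link.

\begin{defn}
A \emph{separating pair} for $(\V,\W)$ is a pair of binary terms $p,q$ such that
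\[
\V\models p(x,y)\approx x,\qquad \V\models q(x,y)\approx y,\qquad \W\models p(x,y)\approx q(x,y).
\]
\end{defn}

If there is a separating pair, then $\V\cap\W$ is trivial. We also recall the following sufficient condition for a product to be a variety.

\begin{thm}[Penza and Romanowska \cite{PR}]\label{thm:PR}
Suppose that there are ternary terms $g$ and $h$ such that $\V$ satisfies $g(x,y,y)\approx x$ and $h(x,x,y)\approx y$, and $\W$ satisfies $g(x,x,y)\approx h(x,y,y)$. Then $\V\circ\W$ is a variety.
\end{thm}

Our next lemma is the special case $g(x,y,z)=p(x,z)$, $h(x,y,z)=q(x,z)$. It is the only case used in our theorems, and we prove it for completeness.

\begin{lem}\label{lem:closed}
If $(\V,\W)$ has a separating pair, then $\V\circ\W$ is a variety.
\end{lem}
\begin{proof}
Let $\alg A\in\V\circ\W$, and let $\phi\colon\alg A\to\alg B$ be a surjective homomorphism. Call a finite subset of $B$ \emph{liftable} if it is contained in the image of a single $\sigma_{\alg A}$-block. We claim that if $Z$ and $\{z,z'\}$ are liftable and $z\in Z$, then $Z\cup\{z'\}$ is liftable.

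Write $Z=\{\phi(a_1),\dots,\phi(a_k)\}$ with the $a_i$ in one block and $\phi(a_1)=z$. Choose $b\mathrel{\sigma_{\alg A}}c$ with $\phi(b)=z$ and $\phi(c)=z'$. Then
\[
p(a_i,b)\mathrel{\sigma_{\alg A}}p(a_1,c)\mathrel{\sigma_{\alg A}}q(a_1,c)
\]
for every $i$. Since the blocks lie in $\V$,
\[
\phi(p(a_i,b))=\phi(p(a_i,a_1))=\phi(a_i),\qquad
\phi(q(a_1,c))=\phi(q(b,c))=z'.
\]
This proves the claim.

The image $\theta$ of $\sigma_{\alg A}$ under $\phi$ is reflexive, symmetric and compatible with the operations, and by the claim it is transitive. The quotient $\alg B/\theta$ is a homomorphic image of $\alg A/\sigma_{\alg A}$, so it lies in $\W$. By the claim again, every finite subset of a $\theta$-block is liftable. Each $\theta$-block therefore satisfies the identities of $\V$, and $\alg B\in\V\circ\W$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $\V_{\mathrm{id}}$ be the variety of idempotent members of $\V$. If $\V\circ\W$ is proper and $\HSP(\V\circ\W)$ is finitely based, then $(\V_{\mathrm{id}},\W)$ has a separating pair.
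\end{lem}
\begin{proof}
By Theorem~\ref{thm:prolong} and compactness, finitely many prolonged identities form a base for $\HSP(\V\circ\W)$. Hence no sequence of algebras satisfies both (1) and (2) of Lemma~\ref{lem:construction}. It follows that the generators of the free $\V_{\mathrm{id}}$-algebra $\alg U$ on $X$ are not separated, say $(x_i,x_j)\in\tau_{\alg U}$ with $i\neq j$. Thus there are $\W$-equivalent terms which are equal in $\V_{\mathrm{id}}$ to $x_i$ and $x_j$ respectively. Substituting $y$ for $x_j$ and $x$ for every other variable yields a separating pair.
\end{proof}

\begin{thm}\label{thm:variety}
Let $\V$ and $\W$ be idempotent varieties such that $\V\circ\W$ is proper. The following are equivalent.
\begin{enumerate}[ \normalfont(a)]
\item $\HSP(\V\circ\W)$ is finitely based.
\item $\V$ and $\W$ are finitely based, and $(\V,\W)$ has a separating pair.
\item $\V\circ\W$ is a finitely based variety.
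\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). By Lemma~\ref{lem:necessary} there is a separating pair, so $\V\circ\W=\HSP(\V\circ\W)$ by Lemma~\ref{lem:closed}. Theorem~\ref{thm:main} now shows that $\V$ and $\W$ are finitely based, giving (b). If (b) holds, then the product is a variety by Lemma~\ref{lem:closed} and is finitely axiomatizable by Theorem~\ref{thm:main}, giving (c). Obviously (c) implies (a).
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} requires no idempotence of $\V$, and neither does the implication from (b) to (c) in Theorem~\ref{thm:variety}. For non-idempotent $\V$, however, there is a gap between that sufficient condition and the necessary condition of Lemma~\ref{lem:necessary}. We have not characterized when the \emph{generated variety} is finitely based in that case.
\end{rmk}

\section{Semilattice sums}\label{sec:sums}

\subsection{A finite base}
An identity is \emph{regular} if its two sides contain the same variables. The regular identities define a variety $\Sl$, term-equivalent to the variety of semilattices. It is finitely based: writing $x\cdot y=f(x,y,\dots,y)$, take the semilattice laws for this operation, together with $g(x_1,\dots,x_k)\approx x_1\cdots x_k$ for each symbol $g$. A variety is \emph{irregular} if it satisfies an identity that is not regular. Since $\Sl$ is a minimal variety, $\V$ is irregular if and only if $\V\cap\Sl$ is trivial.

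\begin{cor}
Suppose that $\V$ is not defined by unary identities. Then $\V\circ\Sl$ is finitely axiomatizable if and only if $\V$ is irregular and finitely based.
\end{cor}
\begin{proof}
If $\V$ is trivial, then $\V\circ\Sl=\Sl$ and both conditions hold. Otherwise the product is proper by Theorem~\ref{thm:improper}, and Theorem~\ref{thm:main} applies.
\end{proof}

Now let $\V$ be strongly irregular, satisfying $x\vee y\approx x$ for a term $x\vee y$ in which both variables occur. Then $x\vee y$ and $y\vee x$ form a separating pair for $(\V,\Sl)$. Write $a\sim b$ as an abbreviation for the two equations
\[
a\vee b=a,\qquad b\vee a=b.
\]
This is the relation used by P{\l}onka \cite{Plonka67} to recover the summands of his sums. Bergman and Failing \cite{BergmanFailing} showed that it is a congruence with semilattice quotient whenever $\vee$ is what they call a pseudopartition operation. That hypothesis includes the associativity of $\vee$, which can fail in a general semilattice sum \cite{BPR}. The identities below impose only what is needed.

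\begin{thm}\label{thm:explicit}
Let $\V$ be strongly irregular as above. Then $\V\circ\Sl$ is defined by the identities
\begin{align}
x&\sim x, \tag{S1}\\
x\vee((y\vee x)\vee z)&\sim z\vee((y\vee x)\vee z), \tag{S2}\\
g(x_1\vee y_1,\dots,x_k\vee y_k)&\sim g(y_1\vee x_1,\dots,y_k\vee x_k), \tag{S3}\\
p&\sim q, \tag{S4}\\
s(x_1\vee w,\dots,x_m\vee w)&\approx t(x_1\vee w,\dots,x_m\vee w). \tag{S5}
\end{align}
Here $g$ ranges over the operation symbols, $p\approx q$ over a finite base for $\Sl$, and $s(x_1,\dots,x_m)\approx t(x_1,\dots,x_m)$ over a base for $\V$, with $w=(\cdots(x_1\vee x_2)\vee\cdots)\vee x_m$. In particular, a finite base for $\V$ yields a finite base for $\V\circ\Sl$.
\end{thm}
\begin{proof}
In a member of $\V\circ\Sl$, terms containing the same variables take their values in one block, and that block lies in $\V$. Hence (S1)--(S5) hold.

Conversely, let $\alg A$ satisfy these identities. The relation $\sim$ is symmetric by definition and reflexive by (S1). If $a\sim b$ and $b\sim c$, then $(b\vee a)\vee c=b$, so (S2) gives $a=a\vee b\sim c\vee b=c$. If $a_j\sim b_j$ for all $j$, then (S3) reads $g(a_1,\dots,a_k)\sim g(b_1,\dots,b_k)$. Thus $\sim$ is a congruence, and its quotient lies in $\Sl$ by (S4). Finally, if $a_1,\dots,a_m$ lie in one block, then $w$ takes the value $a_1$ and $a_i\vee a_1=a_i$. So (S5) gives $s(a_1,\dots,a_m)=t(a_1,\dots,a_m)$, and every block lies in $\V$.
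\end{proof}

For example, the semilattice sums of lattices form a finitely based variety, with the left side of an absorption law serving as the term $x\vee y$. So do the semilattice sums of groups, in the type of multiplication and inversion, using $x\vee y=(xy)y^{-1}$.

\subsection{Distinguishing examples}
Being a variety and being finitely axiomatizable are independent properties of a Maltsev product. All four combinations arise from two varieties of commutative, idempotent groupoids: $\Sl$, and the variety $\Sq$ of squags, defined by the additional identity $y(xy)\approx x$. Both are finitely based, and their intersection is trivial. The four products below are formed in the class of all groupoids, and are proper by Theorem~\ref{thm:improper}.

\begin{ex}
The product $\Sq\circ\Sl$ is a finitely based variety, by Theorem~\ref{thm:explicit} with $x\vee y=y(xy)$.
\end{ex}

\begin{ex}
The product $\Sl\circ\Sq$ is defined by finitely many quasi-identities, by Theorem~\ref{thm:main}. In a separating pair for $(\Sl,\Sq)$, the term $p$ could contain only $x$ and the term $q$ only $y$, and such terms are not $\Sq$-equivalent. By Theorem~\ref{thm:variety}, the variety generated by $\Sl\circ\Sq$ is not finitely based. In particular, the product is not a variety.
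\end{ex}

\begin{ex}
The product $\Sq\circ\Sq$ is a variety, by Theorem~\ref{thm:PR} with $g(x,y,z)=y(xz)$ and $h(x,y,z)=z$. By Theorem~\ref{thm:main}, it is not finitely based.
\end{ex}

\begin{ex}
It was shown in \cite{BPR} that $\Sl\circ\Sl$ is not a variety. By Theorem~\ref{thm:main}, neither this quasivariety nor the variety it generates is finitely axiomatizable.
\end{ex}

\end{document}
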